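\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\qs}{\mathcal{S}}
\newcommand{\rs}{\mathcal{RS}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\CP}{\mathsf{C_=P}}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\evac}{evac}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SYT}{SYT}

\title[Row-strict and column-strict quasisymmetric Schur functions]{The transition matrix between row-strict and column-strict quasisymmetric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

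\begin{document}

\begin{abstract}
Mason and Remmel showed that the involution $\omega$ sends the quasisymmetric Schur basis, after a reversal of the variables, to a second basis generated by row-strict composition tableaux. We expand the second basis in the first by a signed tableau rule. We show that $\omega(s_\lambda)=s_{\lambda'}$ splits into one identity for each corner of $\lambda$, and that these identities generate every nonnegative expansion supported on the rearrangements of $\lambda$. This determines the finest possible conjugation for compositions. We also prove that deciding whether an entry of the transition matrix vanishes is $\CP$-complete. Hence the matrix has no cancellation-free rule unless the polynomial hierarchy collapses.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Schur functions has been lifted to the ring of quasisymmetric functions introduced by Gessel \cite{Ges84}. In particular, the involution $\omega$ extends to this ring \cite{Ehr96,Ges84,MalReu95}. Haglund, Luoto, Mason, and van Willigenburg \cite{HLMvW} constructed a basis $\{\qs_\alpha\}$ of \emph{quasisymmetric Schur functions}, indexed by compositions, which refines the Schur basis. Mason and Remmel \cite{MR} constructed a row-strict companion $\{\rs_\alpha\}$. Writing $\lambda(\alpha)$ for the decreasing rearrangement of $\alpha$, they proved that
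\begin{equation}\label{eq:schur}
\sum_{\lambda(\alpha)=\lambda}\rs_\alpha=s_{\lambda'}=\sum_{\lambda(\beta)=\lambda'}\qs_\beta
\end{equation}
and that $\omega(\qs_\alpha)$ is $\rs_\alpha$ with its variables reversed.

The row-strict functions have since been given a Littlewood--Richardson rule \cite{Fer} and skew versions \cite{MN,ELvW}. The theorem of Mason and Remmel, however, describes $\omega$ only as a map from one basis to another. To obtain a full analogue of $\omega(s_\lambda)=s_{\lambda'}$ one needs the integers $c_{\alpha\beta}$ defined by
\begin{equation}\label{eq:c}
\rs_\alpha=\sum_\beta c_{\alpha\beta}\,\qs_\beta .
\end{equation}
These can be negative, as in $\rs_{211}=\qs_{13}-\qs_{22}+\qs_{121}$. Mason and Remmel \cite[Section 5.2]{MR} raise two related problems. One is to find a method for computing \eqref{eq:c}. The other is to group the rearrangements of $\lambda$ and of $\lambda'$ into collections which correspond under $\omega$. To our knowledge both have remained open, and this paper answers them.

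We first express every $c_{\alpha\beta}$ as a signed count of pairs of composition tableaux (Theorem \ref{thm:formula}). We then show that the correct collections are obtained by fixing the last part: for each part $k$ of $\lambda$,
\begin{equation}\label{eq:conj}
\sum_{\substack{\lambda(\alpha)=\lambda\\ \alpha\text{ ends in }k}}\rs_\alpha
=\sum_{\substack{\lambda(\beta)=\lambda'\\ \beta\text{ ends in }\lambda'_k}}\qs_\beta .
\end{equation}
No finer statement is true. A linear combination of the $\rs_\alpha$ with $\lambda(\alpha)=\lambda$ expands nonnegatively in the $\qs_\beta$ only if it is a nonnegative combination of the sums \eqref{eq:conj} (Theorem \ref{thm:positive}). Finally, one would like a rule for $c_{\alpha\beta}$ without cancellation. We prove that $|c_{\alpha\beta}|$ is not in $\SP$, even for unary input, unless the polynomial hierarchy collapses (Theorem \ref{thm:hard}). Some hypothesis of this kind is unavoidable, since $|c_{\alpha\beta}|$ would be in $\SP$ if all $\SP$ functions were computable in polynomial time.

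The closest earlier work concerns signed rules. Allen, Hallam, and Mason \cite{AHM} expand the duals of the Young quasisymmetric Schur functions in the immaculate basis, which has a Jacobi--Trudi formula \cite{BBSSZ}. A signed rule for $c_{\alpha\beta}$ could be assembled from these two results, or by the general M\"obius inversion method of Pak and Robichaux \cite{PR}. Our rule comes instead from the duality of key polynomials \cite{FL}, and it is this form that leads to the hardness theorem. That theorem is modeled on the result of Ikenmeyer, Pak, and Panova \cite{IPP} for characters of the symmetric group, although the reduction is different.

The paper is arranged as follows. Section \ref{sec:back} fixes notation, and Section \ref{sec:bases} recalls the two bases. There we also extend the basis theorem of \cite{MR} to any number of variables. Section \ref{sec:formula} contains the signed rule. In Section \ref{sec:conj} we prove \eqref{eq:conj} and its converse, and in Section \ref{sec:hard} we prove the hardness theorem.

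\section{Quasisymmetric functions and key polynomials}\label{sec:back}

A composition $\alpha\vDash n$ is identified with the set of its partial sums in $[n-1]$. Its length is $\ell(\alpha)$, its reversal is $\rev\alpha$, and $\tilde\alpha$ is the composition of the complementary set. Partitions are ordered by dominance. We write $[f_i]f$ for the coefficient of a basis element $f_i$ in $f$.

The \emph{fundamental quasisymmetric function} of $D\subseteq[n-1]$ is $F_D=\sum x_{i_1}\cdots x_{i_n}$, summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in D$. Define commuting linear involutions by
\[
\psi(F_\alpha)=F_{\tilde\alpha},\qquad \rr(F_\alpha)=F_{\rev\alpha}.
\]
The map $\rr$ reverses the variables and fixes symmetric functions, and $\omega=\rr\psi$. The coproduct is
\[
\Delta F_D=\sum_{i=0}^nF_{D\cap[i-1]}\otimes F_{(D-i)\cap[n-i-1]},
\]
where the two factors have degrees $i$ and $n-i$. Thus $\Delta\psi=(\psi\otimes\psi)\Delta$, and the same holds for $\rr$ after the two factors are exchanged.

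Young tableaux are drawn in English notation. For $T\in\SYT(\lambda)$, let $\col_T(i)$ be the column containing $i$. The \emph{word} of $T$ is $\col_T(1)\cdots\col_T(n)$. Its descent set is $\Des T=\{i:\col_T(i)\ge\col_T(i+1)\}$, and $s_\lambda=\sum_TF_{\Des T}$. Transposing $T$ complements $\Des T$. Delete the entry $1$ from $T$ and perform a jeu de taquin slide into its cell; let $v(T)$ be the corner of $\lambda$ that is vacated. Evacuation is an involution on $\SYT(\lambda)$ such that $\evac T$ has $n$ in the cell $v(T)$ and $\Des(\evac T)=n-\Des T$ \cite[Chapter 7 and Appendix 1]{Sta}.

Let $s_i$ interchange positions $i$ and $i+1$, and put $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. For $\gamma\in\mathbb N^\ell$, the \emph{key polynomial} $\kappa_\gamma$ and the \emph{Demazure atom} $\mathcal A_\gamma$ both equal $x^\gamma$ when $\gamma$ is weakly decreasing. They satisfy
\[
\kappa_{s_i\gamma}=\pi_i\kappa_\gamma,\qquad \mathcal A_{s_i\gamma}=(\pi_i-1)\mathcal A_\gamma\qquad(\gamma_i>\gamma_{i+1}).
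\]
Each family is a basis of $\mathbb Z[x_1,\dots,x_\ell]$, and $\kappa_\gamma=\sum_{\eta\le_B\gamma}\mathcal A_\eta$ \cite{LS,Mas}. Here $\le_B$ is the Bruhat order: $\eta\le_B\gamma$ if $\eta$ arises from $\gamma$ by interchanges of two entries, each moving the larger entry to the left. Put
\begin{equation}\label{eq:J}
J_\beta=\kappa_{\rev\beta}(x_\ell,\dots,x_1)\prod_{1\le i<j\le\ell}(1-x_j/x_i).
\end{equation}

\begin{theorem}[{Fu and Lascoux \cite[Theorem 15]{FL}}]\label{thm:FL}
For $\beta,\gamma\in\mathbb N^\ell$, the constant term of $\mathcal A_\gamma(x_1,\dots,x_\ell)J_\beta(x_1^{-1},\dots,x_\ell^{-1})$ is $\delta_{\beta\gamma}$.
\end{theorem}

\section{The column-strict and row-strict bases}\label{sec:bases}

Let $T$ fill the diagram of $\alpha$ with positive integers, and read $T(i,k)=0$ outside the diagram. We call $T$ a \emph{column-strict composition tableau} (CSCT) if its rows weakly decrease, its first column strictly increases downward, and
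\[
0\ne T(j,k)\ge T(i,k)\ \Longrightarrow\ T(j,k)>T(i,k-1)\qquad(i<j,\ k\ge2).
\]
We call $T$ a \emph{row-strict composition tableau} (RSCT) if its rows strictly decrease, its first column weakly increases downward, and
\[
T(j,k)>T(i,k)\ \Longrightarrow\ T(j,k)\ge T(i,k-1)\qquad(i<j,\ k\ge2).
\]
Let $m_i(T)$ count the entries equal to $i$. Then $\qs_\alpha$ and $\rs_\alpha$ are the sums of $\prod_ix_i^{m_i(T)}$ over the CSCTs and the RSCTs of shape $\alpha$, respectively. The theorem of Mason and Remmel \cite[Theorem 5.1]{MR} says that
\begin{equation}\label{eq:MR}
\rs_\alpha=\psi(\qs_\alpha).
\end{equation}
In particular the matrix $(c_{\alpha\beta})$ is its own inverse. By \cite{HLMvW,Mas},
\begin{equation}\label{eq:atoms}
\qs_\alpha(x_1,\dots,x_\ell)=\sum_{\gamma\in\mathbb N^\ell,\ \gamma^+=\alpha}\mathcal A_\gamma,
\end{equation}
where $\gamma^+$ is $\gamma$ with its zeros removed.

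It is often easier to work with the \emph{Young quasisymmetric Schur functions} $Y_\alpha=\rr(\qs_{\rev\alpha})$. Given a standard Young tableau $T$, build a composition $\sh T$ by reading the word of $T$ from left to right. A letter $1$ appends a new last part $1$. A letter $c\ge2$ increases by one the last part that is equal to $c-1$. For example, the word $112132$ gives $(1,3,2)$. The result is a rearrangement of the shape of $T$. The fundamental expansion of $\qs_\alpha$ \cite{HLMvW} and the description of standard composition tableaux as chains \cite[Proposition 2.11]{BLvW} give
\begin{equation}\label{eq:Y}
Y_\alpha=\sum_{\sh T=\alpha}F_{\Des T}.
\end{equation}
We also need the positivity of the coproduct.

\begin{theorem}[{Bessenrodt, Luoto, and van Willigenburg \cite[Theorem 3.5]{BLvW}}]\label{thm:BLvW}
Each $\Delta\qs_\gamma$ is a nonnegative combination of the $\qs_\alpha\otimes\qs_\beta$. Equivalently, each $\Delta Y_\gamma$ is a nonnegative combination of the $Y_\alpha\otimes Y_\beta$.
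\end{theorem}

The first assertion of the next lemma is known \cite{HLMvW}.

\begin{lemma}\label{lem:tri}
Both $Y_\alpha-F_\alpha$ and $\qs_\alpha-F_\alpha$ are sums of functions $F_\gamma$ with $\lambda(\gamma)<\lambda(\alpha)$. If $\lambda(\beta)=\lambda(\alpha)'$, then $[Y_\beta]\psi Y_\alpha\ge0$.
\end{lemma}

\begin{proof}
A standard tableau of shape $\lambda$ with descent composition $\gamma$ is the standardization of a semistandard tableau of content $\gamma$. Hence $\lambda(\gamma)\le\lambda$. In the case of equality the Kostka number is $1$, so the tableau is the one with word $12\cdots\gamma_1\,12\cdots\gamma_2\cdots$, and it has $\sh T=\gamma$. This proves the first assertion for $Y_\alpha$, and we apply $\rr$ to obtain it for $\qs_\alpha$.

By transposition, $\psi Y_\alpha$ is a sum of functions $F_\gamma$ with $\lambda(\gamma)\le\lambda(\alpha)'$. The first assertion then gives $[Y_\beta]\psi Y_\alpha=[F_\beta]\psi Y_\alpha\ge0$.
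\end{proof}

The basis theorem of \cite{MR} assumes at least $n$ variables. That assumption can be removed as follows.

\begin{corollary}
For all $n,k\ge1$, the polynomials $\rs_\alpha(x_1,\dots,x_k)$ with $\alpha\vDash n$ and $\ell(\alpha)>n-k$ form a $\mathbb Z$-basis of the quasisymmetric polynomials in $k$ variables that are homogeneous of degree $n$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tri}, the $\qs_\alpha$ and the $F_\alpha$ with $\ell(\alpha)>n-k$ are bases of the same $\mathbb Z$-module. The map $\psi$ sends it to the span of the $F_\gamma$ with $\ell(\gamma)\le k$, and these specialize to a basis in $k$ variables.
\end{proof}

\section{A formula for the transition matrix}\label{sec:formula}

\begin{theorem}\label{thm:formula}
Let $\alpha,\beta\vDash n$ and $\ell=\ell(\beta)$. Then
\begin{equation}\label{eq:pair}
c_{\alpha\beta}=\sum_{\gamma\in\mathbb N^\ell}[x^\gamma]J_\beta\cdot[x^\gamma]\rs_\alpha(x_1,\dots,x_\ell).
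\end{equation}
Explicitly, $c_{\alpha\beta}=\sum\sgn(\sigma)$, summed over all triples $(\sigma,U,T)$ with $\sigma\in\mathfrak S_\ell$ such that
\begin{enumerate}
\item $U$ is a CSCT with entries in $[\ell]$ whose shape is $\le_B\rev\beta$,
\item $T$ is an RSCT of shape $\alpha$ with entries in $[\ell]$, and
\item $m_i(T)=m_{\ell+1-i}(U)+i-\sigma(i)$ for all $i\in[\ell]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restrict \eqref{eq:c} to $\ell$ variables and apply \eqref{eq:atoms}. This shows that $c_{\alpha\beta}$ is the coefficient of $\mathcal A_\beta$ in $\rs_\alpha(x_1,\dots,x_\ell)$, so Theorem \ref{thm:FL} gives \eqref{eq:pair}. Every $\eta\le_B\rev\beta$ has $\ell$ positive parts, so $\mathcal A_\eta=\qs_\eta(x_1,\dots,x_\ell)$. Hence $\kappa_{\rev\beta}$ is the generating function of the tableaux in (1). Finally, the Vandermonde determinant gives $\prod_{i<j}(1-x_j/x_i)=\sum_\sigma\sgn(\sigma)\prod_ix_i^{i-\sigma(i)}$.
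\end{proof}

For example, $J_{22}=x_1^2x_2^2-x_1x_2^3$. There are three RSCTs of weight $x_1^2x_2^2$, with shapes $1111$, $121$, $22$. There are two of weight $x_1x_2^3$, with shapes $1111$, $211$. Thus $\qs_{22}$ has coefficient $1$ in $\rs_{121}$ and $\rs_{22}$, coefficient $-1$ in $\rs_{211}$, and coefficient $0$ in every other $\rs_\alpha$.

\section{Conjugation by corners}\label{sec:conj}

\subsection{A refinement of the conjugation of Schur functions}

The distinct parts $k$ of $\lambda$ correspond to its corners $(\lambda'_k,k)$. Transposition carries the corner in column $k$ of $\lambda$ to the corner in column $\lambda'_k$ of $\lambda'$. Put
\[
G_{\lambda,k}=\sum_{\lambda(\alpha)=\lambda,\ \alpha_1=k}Y_\alpha .
\]
The following lemma is closely related to the jeu de taquin description of keys \cite{LS} and to Tewari's slides for composition tableaux \cite{Tew}.

\begin{lemma}\label{lem:corner}
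The first part of $\sh T$ is the column of $v(T)$.
\end{lemma}

\begin{proof}
We use induction on the size $n$ of $T$, the case $n=1$ being clear. Let $T^-$ be $T$ without $n$. Let $k$ be the column of $v(T^-)$, which is the first part of $\sh T^-$. Since $n$ is the largest entry, the slide in $T$ follows the slide in $T^-$. It makes one more step exactly when $n$ lies immediately right of or below $v(T^-)$.

The column therefore changes, to $k+1$, exactly when $n$ lies immediately right of $v(T^-)$. As $v(T^-)$ ends the lowest row of length $k$, this happens exactly when $\col_T(n)=k+1$ and $T^-$ has only one row of length $k$. That is also the condition for the last letter to increase the first part of $\sh T^-$.
\end{proof}

\begin{theorem}\label{thm:conj}
For every part $k$ of $\lambda$ we have $\psi G_{\lambda,k}=G_{\lambda',\lambda'_k}$. Equivalently, \eqref{eq:conj} holds.
\end{theorem}

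\begin{proof}
By \eqref{eq:Y} and Lemma \ref{lem:corner}, $G_{\lambda,k}$ is the sum of $F_{\Des T}$ over the $T\in\SYT(\lambda)$ with $v(T)=(\lambda'_k,k)$. Transposition commutes with slides and complements descent sets, which proves the first statement. Applying $\rr$ and \eqref{eq:MR} gives \eqref{eq:conj}.
\end{proof}

Figure \ref{fig:321} shows an example. Evacuating the tableaux in the proof gives, for $\lambda\vdash n$,
\begin{equation}\label{eq:evac}
G_{\lambda,k}=\sum_{U\in\SYT(\lambda),\ \col_U(n)=k}F_{n-\Des U}.
\end{equation}

\begin{figure}[ht]
\[
\begin{array}{c|c|l}
k&\lambda'_k&\\ \hline
3&1&\rs_{123}+\rs_{213}=\qs_{231}+\qs_{321}\\
2&2&\rs_{132}+\rs_{312}=\qs_{132}+\qs_{312}\\
1&3&\rs_{231}+\rs_{321}=\qs_{123}+\qs_{213}
\end{array}
\]
\caption{The identities \eqref{eq:conj} for $\lambda=\lambda'=(3,2,1)$}\label{fig:321}
\end{figure}

\subsection{Nonnegative expansions}

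Let $\mathcal P$ be the cone of homogeneous quasisymmetric functions $g$, with real coefficients, such that $\psi g$ is a nonnegative combination of the $Y_\beta$. For any $g$, define $g^\delta$ and $g_\delta$ by
\[
\Delta g=\sum_\delta F_\delta\otimes g^\delta=\sum_\delta g_\delta\otimes F_\delta .
\]

\begin{lemma}\label{lem:closed}
If $g\in\mathcal P$, then $g^\delta\in\mathcal P$ and $g_\delta\in\mathcal P$ for all $\delta$.
\end{lemma}

\begin{proof}
We have $\psi(g^\delta)=(\psi g)^{\tilde\delta}$ and $\psi(g_\delta)=(\psi g)_{\tilde\delta}$. By Theorem \ref{thm:BLvW}, $\Delta\psi g$ is a nonnegative combination of the $Y_\alpha\otimes Y_\beta$. Now expand either factor by \eqref{eq:Y}.
\end{proof}

\begin{lemma}\label{lem:ineq}
If $k\ge1$ and $h\in\mathcal P$ has degree $k+3$, then
\[
0\le[F_{(k,2,1)}]h-[F_{(k,1,2)}]h\le[F_{(k+1,2)}]h .
\]
\end{lemma}

\begin{proof}
The table lists the words of all standard tableaux whose descent composition is the complement of one of these three compositions. The two starred words occur only for $k\ge2$.
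\[
\begin{array}{c|c|l|l}
\gamma&\tilde\gamma&\text{word of }T&\sh T\\ \hline
(k,1,2)&(1^{k-1},3,1)&1^k231&(1^{k-1},3,1)\\
&&1^k232\ {}^*&(1^{k-2},2,3)\\ \hline
(k,2,1)&(1^{k-1},2,2)&1^k213&(1^{k-1},3,1)\\
&&1^k223\ {}^*&(1^{k-2},2,3)\\
&&1^k212&(1^{k-1},2,2)\\ \hline
(k+1,2)&(1^k,2,1)&1^{k+1}22&(1^{k-1},2,2)\\
&&1^{k+1}21&(1^k,2,1)
\end{array}
\]
Write $\psi h=\sum b_\beta Y_\beta$ with $b_\beta\ge0$. By \eqref{eq:Y}, the difference in the lemma is $b_{(1^{k-1},2,2)}$, and the upper bound is $b_{(1^{k-1},2,2)}+b_{(1^k,2,1)}$.
\end{proof}

\begin{lemma}\label{lem:equal}
Let $\mu\vdash m\ge3$ and $f=\sum_ju_jG_{\mu,j}$, where $j$ runs over the distinct parts of $\mu$. If $[F_{21}]f_\delta=[F_{12}]f_\delta$ for all $\delta\vDash m-3$, then all the $u_j$ are equal.
\end{lemma}

\begin{proof}
For a standard skew tableau $V$ with three cells, let $\varepsilon(V)$ be $1$ if $\Des V=\{1\}$, be $-1$ if $\Des V=\{2\}$, and be $0$ otherwise. Split each tableau in \eqref{eq:evac} into its three largest entries and the rest. This gives
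\[
0=\sum_{\delta\vDash m-3}\bigl([F_{21}]f_\delta-[F_{12}]f_\delta\bigr)F_\delta
=\sum_{\nu\vdash m-3}s_\nu\sum_{V\in\SYT(\mu/\nu)}\varepsilon(V)\,u_{\col_V(3)} .
\]
Hence the inner sum vanishes for each $\nu$.

Let $(r,j)$ and $(r',j')$ be consecutive corners of $\mu$, with $r<r'$. Obtain $\nu$ by removing both corners and a third cell. The third cell is $(r'-1,j')$ if $r'-r\ge2$, and $(r,j-1)$ otherwise. Then $\mu/\nu$ is a vertical domino with a separate cell to its northeast, a horizontal domino with a separate cell to its southwest, or a translate of the shape $(2,1)$. In each case exactly one $V$ has $\Des V=\{1\}$, and its $3$ lies in $(r,j)$. Exactly one $V$ has $\Des V=\{2\}$, and its $3$ lies in $(r',j')$. Thus $u_j=u_{j'}$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\lambda\vdash n$ and $f=\sum_{\lambda(\alpha)=\lambda}a_\alpha\rs_\alpha$ with real coefficients.
\begin{enumerate}
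\item The function $f$ is a nonnegative combination of quasisymmetric Schur functions if and only if $a_\alpha$ is nonnegative and depends only on the last part of $\alpha$.
\item The function $f$ lies in the span of the $\qs_\beta$ with $\lambda(\beta)=\lambda'$ if and only if $a_\alpha$ depends only on the last part of $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Theorem \ref{thm:conj}. Necessity in (2) follows from (1) by adding a large multiple of \eqref{eq:schur} to $f$. After applying $\rr$ and reversing the indices, it remains to prove the following claim: if $g=\sum_{\lambda(\alpha)=\lambda}a_\alpha Y_\alpha$ lies in $\mathcal P$, then $g$ is a nonnegative combination of the $G_{\lambda,j}$.

We may assume $g\ne0$. Let $k$ be the largest first part of any $\alpha$ with $a_\alpha\ne0$. We use induction on $n$ and, for fixed $n$, on $k$. Let $\mu\vdash m$ be obtained from $\lambda$ by deleting one part $k$. We first show that $a_\alpha$ is constant on the compositions with $\alpha_1=k$. This is clear if $\mu$ has at most one distinct part, so assume that it has at least two. Then $m\ge3$.

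A tableau $T$ with no descent in $[j-1]$ has a word beginning with $12\cdots j$, so the first part of $\sh T$ is at least $j$. Consequently
\begin{equation}\label{eq:vanish}
[F_\gamma]g=0\qquad\text{whenever }\gamma_1>k .
\end{equation}
Moreover, a word $12\cdots k\,z$ produces the composition $(k,\eta)$ exactly when $z$ is the word of a standard tableau producing $\eta$. Indeed, the letters of $z$ must leave the first part unchanged, and they act on the other parts by the usual rule. It follows from \eqref{eq:Y} that
\[
g^{(k)}=\sum_{\lambda(\eta)=\mu}a_{(k,\eta)}Y_\eta .
\]
This function lies in $\mathcal P$ by Lemma \ref{lem:closed}. By induction on $n$, it equals $\sum_ju_jG_{\mu,j}$ for some numbers $u_j$.

Let $\delta\vDash m-3$. Then $g_\delta$ has degree $k+3$ and lies in $\mathcal P$. By \eqref{eq:vanish}, neither $F_{(k+1,2)}$ nor $F_{(k+2,1)}$ occurs in $g_\delta$. The formula for $\Delta$ therefore gives
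\[
[F_{21}](g^{(k)})_\delta=[F_{(k,2,1)}]g_\delta,\qquad
[F_{12}](g^{(k)})_\delta=[F_{(k,1,2)}]g_\delta .
\]
These two numbers are equal, because the upper bound in Lemma \ref{lem:ineq} is zero. By Lemma \ref{lem:equal} all the $u_j$ are equal. So in every case $a_\alpha$ takes a single value $a$ on the compositions with $\alpha_1=k$.

Now let $\lambda(\beta)=\lambda'$ and $\beta_1=\lambda'_k$, and let $j\ne k$ be a part of $\lambda$. The numbers $[Y_\beta]\psi Y_\alpha$ with $\lambda(\alpha)=\lambda$ and $\alpha_1=j$ are nonnegative by Lemma \ref{lem:tri}. Their sum is zero by Theorem \ref{thm:conj}, so each is zero. Hence $[Y_\beta]\psi g=a$, and $a\ge0$. Subtracting $aG_{\lambda,k}$ from $g$ replaces these coefficients of $\psi g$ by zero and changes no others. Thus $g-aG_{\lambda,k}\in\mathcal P$, and induction on $k$ finishes the proof.
\end{proof}

In particular, the collections in \eqref{eq:conj} cannot be subdivided. The restriction to one partition $\lambda$ is needed, as $\rs_{22}+\rs_{211}=\qs_{13}+\qs_{121}$ shows.

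\begin{corollary}
The function $\rs_\alpha$ is a nonnegative combination of quasisymmetric Schur functions if and only if all parts of $\alpha$ before the last are equal. It is a single quasisymmetric Schur function exactly in the following cases, where $b,r\ge1$:
\[
\rs_{(b^r)}=\qs_{(r^b)},\qquad
\rs_{(b^r,b+1)}=\qs_{((r+1)^b,1)},\qquad
\rs_{((b+1)^r,1)}=\qs_{(r^b,r+1)} .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:positive}, nonnegativity means that the left side of \eqref{eq:conj} has the single term $\rs_\alpha$. This gives the first statement. For the second, the right side must also have one term. This holds for rectangles, so let $\alpha=(b^r,a)$ with $a\ne b$ and $r\ge1$. Deleting a part $\lambda'_a$ from $\lambda'$ leaves $((r+1)^b,1^{a-b-1})$ if $a>b$, and $((r+1)^{a-1},r^{b-a})$ if $a<b$. The remaining parts are all equal exactly when $a=b+1$ or $a=1$, respectively.
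\end{proof}

\section{The complexity of the transition matrix}\label{sec:hard}

Recall that $\SP$ consists of the functions which count objects of polynomial size recognizable in polynomial time. The class $\GapP$ consists of the differences of two such functions, and $\CP$ consists of the zero sets of $\GapP$ functions. Compositions are given in unary, that is, by their diagrams. By a \emph{cancellation-free rule} we mean a signed count of such objects in which, for each pair $(\alpha,\beta)$, all objects have the same sign. Such a rule would place $|c_{\alpha\beta}|$ in $\SP$.

\subsection{Graph polynomials as matrix entries}

For $w\in\mathfrak S_\ell$, let $\Gamma_w$ be the graph on $[\ell]$ whose edges are the pairs $i<j$ with $w_i<w_j$. Such graphs are called \emph{permutation graphs}. The graph polynomial of $\Gamma_w$, in the sense of Alon and Tarsi \cite{AT}, is
\[
\Pi_w=\prod_{i<j,\ w_i<w_j}(x_i-x_j).
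\]

\begin{proposition}\label{prop:graph}
Let $w\in\mathfrak S_\ell$ with $\ell\ge2$, and let $o_i$ be the number of $j>i$ with $w_j>w_i$. Let $d\in\{0,\dots,\ell-1\}^\ell$ satisfy $\sum d_i=\sum o_i$. Put
\[
\beta=(\ell^3w_1,\dots,\ell^3w_\ell),\qquad\gamma=\beta+d-o,\qquad\alpha=\tilde\gamma .
\]
Then $\rs_\alpha=F_\gamma$ and $c_{\alpha\beta}=[x^d]\Pi_w$.
\end{proposition}

\begin{proof}
All parts of $\gamma$ are at least $3$. Hence $\alpha$ has parts $1$ and $2$ only, and no two parts $2$ are adjacent. In building $\rev\alpha$ from a word, a part can grow from $1$ to $2$ only when all later parts equal $2$. So it must be the last part at that moment, and the word is unique. Thus $\qs_\alpha=F_\alpha$ by \eqref{eq:Y} and Lemma \ref{lem:tri}, and $\rs_\alpha=F_\gamma$. Since $F_\gamma(x_1,\dots,x_\ell)=x^\gamma$, equation \eqref{eq:pair} gives $c_{\alpha\beta}=[x^\gamma]J_\beta$.

Write $\hat\kappa_\eta=\kappa_{\rev\eta}(x_\ell,\dots,x_1)$. Then $\hat\kappa_\eta=x^\eta$ for increasing $\eta$, and
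\[
\hat\kappa_{s_i\eta}=\frac{\hat\kappa_\eta}{1-x_i/x_{i+1}}+\frac{s_i\hat\kappa_\eta}{1-x_{i+1}/x_i}\qquad(\eta_i<\eta_{i+1}).
\]
The parts of $\beta$ are distinct. Induction on the number of inversions therefore gives
\[
\hat\kappa_\beta=x^\beta\prod_{i<j,\ w_i>w_j}(1-x_j/x_i)^{-1}+E .
\]
Here $E$ is a sum of terms $x^\eta/\prod(1-x_a/x_b)$, in which $\eta$ is a rearrangement of $\beta$ with fewer inversions than $\beta$. Multiplying by $D=\prod_{i<j}(1-x_j/x_i)$, we obtain
\begin{equation}\label{eq:local}
J_\beta=x^{\beta-o}\,\Pi_w+DE .
\end{equation}
In particular, $DE$ is a Laurent polynomial.

Give $x_i$ the degree $w_i$. The degree of a Laurent polynomial is the largest degree of its monomials, and $\deg(p/q)=\deg p-\deg q$. Every factor $1-x_a/x_b$ has nonnegative degree. If $\eta=\ell^3v$ for a permutation $v\ne w$, then
\[
\deg x^\beta-\deg x^\eta=\tfrac12\ell^3\sum_i(w_i-v_i)^2\ge\ell^3 .
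\]
Also $\deg D\le\sum_{i<j}|w_i-w_j|<\ell^3/6$. Hence $\deg DE<\deg x^\beta-5\ell^3/6$. On the other hand,
\[
\deg x^\gamma\ge\deg x^\beta-(\ell-1)\sum_iw_i>\deg x^\beta-\ell^3/2 .
\]
So $x^\gamma$ does not occur in $DE$, and \eqref{eq:local} gives the result.
\end{proof}

\begin{corollary}
Every integer is an entry $c_{\alpha\beta}$.
\end{corollary}

\begin{proof}
We have $c_{(2),(2)}=0$. For $m\ge1$ take $w=(4,3,m+4,m+3,\dots,5,1,2)$. Then $\Pi_w=(x_{m+3}-x_{m+4})\prod_{j=3}^{m+2}(x_1-x_j)(x_2-x_j)$. Its coefficients at $d=(1,m-1,1^m,1,0)$ and $d=(1,m-1,1^m,0,1)$ are $(-1)^mm$ and $-(-1)^mm$.
\end{proof}

\subsection{Operators on an exterior algebra}

Fix $M\ge2$ and consider the exterior algebra on $e_0,\dots,e_{M-1}$. Let $e_I$ be the product of the $e_i$ with $i\in I$, in increasing order. We regard $I$ as a set of \emph{sites} occupied by \emph{particles}. Let $C_a$ be left multiplication by $e_a$, and let $D_a$ be its adjoint, the contraction. Let $P$ be the derivation with $Pe_a=e_{a+1}$, where $e_M=0$. Thus $Pe_I$ is the sum, with all coefficients $+1$, of the configurations obtained by moving one particle one step right into an empty site.

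A \emph{program} is a product $W$ of operators $C_a$, $D_a$, and $P$, applied to $1$. We require that the number of $C$'s applied so far, minus the number of $D$'s, stays between $0$ and $M$, is positive whenever $P$ is applied, and ends at $0$. Then $W(1)$ is an integer.

\begin{proposition}\label{prop:program}
Given a nonempty program $W$, one can construct $w\in\mathfrak S_\ell$ with $\ell\ge2$ and $d\in\{0,\dots,\ell-1\}^\ell$ such that $[x^d]\Pi_w=\pm W(1)$. The construction takes time polynomial in $M$ and the length of $W$.
\end{proposition}

\begin{proof}
Throughout the proof, the sign $\pm$ in an operator identity may depend on the number of particles but not on their positions. Define $*$ by requiring that $*e_I=\pm e_{I^c}$ and $e_I\wedge *e_I=e_0\wedge\dots\wedge e_{M-1}$. Let $R$ be the algebra automorphism with $Re_i=e_{M-1-i}$. For a set $A$ of at most one site put $\Theta_A=*\,C_AR$, where $C_\emptyset$ is the identity. The standard identities $**=\pm1$, $R*=\pm*R$, and $*C_a*=\pm D_a$ give
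\begin{equation}\label{eq:theta}
C_a=\pm\Theta_\emptyset\Theta_{\{M-1-a\}},\qquad D_a=\pm\Theta_{\{a\}}\Theta_\emptyset .
\end{equation}

We now realize $P$ and $\Theta_A$ by extracting coefficients. Let $X=\{x_1,\dots,x_N\}$, and let $V(X)$ be the Vandermonde product. Identify $e_{i_1}\wedge\dots\wedge e_{i_N}$ with the alternant $\det(x_s^{i_r})$, and write $e_I(X)$ for the alternant of $e_I$. We work modulo the alternants having an exponent $\ge M$. Multiplication by $x_1+\dots+x_N$ preserves the span of those alternants, and it induces $P$ on the quotient. So for a new variable $z$,
\begin{equation}\label{eq:Pstep}
[z^{N-1}]\,f(X)\prod_{x\in X}(z-x)=-(Pf)(X).
\end{equation}
Next let $U$ and $X'$ be sets of $|A|$ and $M-N-|A|$ new variables. Write $u^A$ for $u^a$ if $A=\{a\}$ and $U=\{u\}$, and for $1$ if $A$ is empty. We claim that
\begin{equation}\label{eq:Tstep}
[x_1^{M-1}x_2^{M-2}\cdots x_N^{M-N}u^A]\ f(X)\,\frac{V(X\cup U\cup X')}{V(X)}=\pm(\Theta_Af)(X').
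\end{equation}
Indeed, Laplace expansion gives
\[
[u^A]\,V(X\cup U\cup X')=\pm\sum_{|J|=N}e_J(X)\,(*\,C_Ae_J)(X'),
\]
where $J\subseteq\{0,\dots,M-1\}$. For any $N$-set $I$ of nonnegative integers, the quotients $\pm e_I(X)/V(X)$ and $\pm e_J(X)/V(X)$ are Schur polynomials. The coefficient of $x_1^{M-1}\cdots x_N^{M-N}$ in $e_I(X)e_J(X)/V(X)$ is the multiplicity of the rectangle $((M-N)^N)$ in their product. This multiplicity is $1$ if the two partitions are complementary in the rectangle, that is, if $I=M-1-J$, and it is $0$ otherwise. This proves \eqref{eq:Tstep}, and it shows that alternants with an exponent $\ge M$ contribute nothing.

Use \eqref{eq:theta} to rewrite $W$ with the operators $\Theta_{A_1},\dots,\Theta_{A_\tau}$, listed in order of application, and copies of $P$. Each $P$ is applied after an even number of $\Theta$'s. Build a graph $\Gamma$ as follows. Take disjoint sets $X_0=\emptyset,X_1,\dots,X_\tau$ and $U_1,\dots,U_\tau$ with $|U_t|=|A_t|$, such that $X_{t-1}\cup U_t\cup X_t$ has $M$ elements. Make each of these unions a clique. For each $P$ applied between $\Theta_{A_t}$ and $\Theta_{A_{t+1}}$, add a vertex $z$ adjacent exactly to the vertices of $X_t$. Note that $X_\tau=\emptyset$.

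Up to sign, the graph polynomial of $\Gamma$ is the product of the factors $V(X_{t-1}\cup U_t\cup X_t)/V(X_{t-1})$ and the factors $\prod_{x\in X_t}(z-x)$. Applying \eqref{eq:Pstep} and \eqref{eq:Tstep} in order shows that one of its coefficients is $\pm W(1)$. The exponents used are less than $M$, and $\Gamma$ has at least $M$ vertices.

It remains to present $\Gamma$ as a permutation graph, which we do by the method of Dushnik and Miller \cite{DM}. List first the vertices of the $X_t$ with $t$ even, then those of the $U_t$ and the vertices $z$, and last those of the $X_t$ with $t$ odd. Orient each edge toward its later end. To check transitivity, let $a\to b\to c$. The vertex $b$ is not a vertex $z$, since these have no outgoing edges. If $b\in U_t$, then $a$ and $c$ lie in a common clique. If $b\in X_t$, then $a\in X_t$ when $t$ is even and $c\in X_t$ when $t$ is odd. As the vertices of $X_t$ have the same closed neighborhood, $a\to c$ in every case.

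The complement of $\Gamma$ also has a transitive orientation, because $\Gamma$ is an interval graph. Represent the vertices of $X_t$ by $[t-\frac12,t+\frac12]$, the vertex of $U_t$ by the point $t-\frac12$, and the vertices $z$ attached to $X_t$ by distinct interior points of its interval. Then orient disjoint intervals from left to right.

The union of the two orientations is a tournament without $3$-cycles, so it is a linear order. The same is true after the second orientation is reversed. Number the vertices by the first order, and let $w_i$ be the rank of vertex $i$ in the second. Then $\Gamma=\Gamma_w$.
\end{proof}

\subsection{Counting exact covers}

Two short sequences of operators will be useful. The operator $Q_a=D_aC_a$ fixes $e_I$ if $a\notin I$ and kills it otherwise. We say that it \emph{tests} the site $a$. The operator $Z_a=Q_{a-1}D_{a+1}P^2C_{a-1}$ supplies a sign.

\begin{lemma}\label{lem:sign}
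Let $1\le a\le M-2$ and $a-1,a+1\notin I$. Then $Z_ae_I=-e_I$ if $a\in I$, and $Z_ae_I=e_I$ otherwise.
\end{lemma}

\begin{proof}
Since $P$ is a derivation, $P^2C_{a-1}=C_{a+1}+2C_aP+C_{a-1}P^2$ and $D_{a+1}P=PD_{a+1}+D_a$. The term $C_{a-1}P^2$ is killed by $Q_{a-1}D_{a+1}$. We have $D_{a+1}C_{a+1}e_I=e_I$ and $D_{a+1}C_aPe_I=-C_aD_ae_I$. Hence $Z_ae_I=(1-2C_aD_a)e_I$.
\end{proof}

An \emph{exact cover} of a finite set by a family of subsets is a subfamily which partitions the set. Counting the exact covers of a set of size divisible by three, by a given family of triples, is $\SP$-complete under parsimonious reductions \cite{HMRS}.

\begin{theorem}\label{thm:hard}
The function $(\alpha,\beta)\mapsto c_{\alpha\beta}$ is in $\GapP$. Conversely, for each $h\in\GapP$ there is a polynomial-time algorithm which, on input $y$, returns compositions $\alpha,\beta$ and a positive integer $K$ such that
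\[
|c_{\alpha\beta}|=K\,|h(y)| .
\]
Consequently, computing $|c_{\alpha\beta}|$ is $\SP$-hard, and deciding whether $c_{\alpha\beta}=0$ is $\CP$-complete. If $|c_{\alpha\beta}|$ is in $\SP$, and in particular if there is a cancellation-free rule for $c_{\alpha\beta}$, then the polynomial hierarchy collapses to its second level.
\end{theorem}

\begin{proof}
The triples in Theorem \ref{thm:formula} have polynomial size. They can be recognized in polynomial time, using the tableau criterion for the Bruhat order. This proves the first statement.

Write $h=h_1-h_2$ with $h_1,h_2\in\SP$. From $y$ construct families of triples on disjoint sets $\Omega_1$ and $\Omega_2$ having $h_1(y)$ and $h_2(y)$ exact covers. By adding triples on new points we may assume $|\Omega_1|=|\Omega_2|=3q$. Let $\Omega=\Omega_1\cup\Omega_2\cup\{\infty\}$. Put $B_1=\Omega_2\cup\{\infty\}$ and $B_2=\Omega_1\cup\{\infty\}$, and let $B_3,\dots,B_m$ be all the triples. Every exact cover of $\Omega$ consists of $q$ triples and exactly one of $B_1$ and $B_2$. There are $h_1(y)$ covers which use $B_1$ and $h_2(y)$ covers which use $B_2$.

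Put $b_j=j(2|\Omega|+4)$ and $M=b_{m+1}$. The sites $b_j,\dots,b_{j+1}-1$ form \emph{block} $j$. Let $W$ be the following program.
\begin{enumerate}
\item Create a particle at each of $b_1,\dots,b_m$.
\item For each $u\in\Omega$ in turn: apply $P$, test the odd sites of all blocks $j$ with $u\notin B_j$, apply $P$ again, and test all odd sites.
\item Test every site other than the sites $b_j$ and $b_j+2|B_j|$ for $j\in[m]$.
\item Apply $Z_{b_1}$.
\item Apply $P^p$, where $p=2\sum_j|B_j|-2|\Omega|$, and then apply $D_{b_j+2|B_j|}$ for each $j$.
\end{enumerate}

Consider the round of step (2) belonging to $u$. The first $P$ moves one particle to an odd site, and the tests force its block $j$ to satisfy $u\in B_j$. The later tests force the second $P$ to move the same particle. So the round chooses a set $B_j$ containing $u$ and advances particle $j$ by two sites. No particle leaves its block.

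Step (3) retains the choices in which each set is chosen by all of its elements or by none. These are the exact covers. Up to one overall sign, the state is now the sum over exact covers of the configuration with particle $j$ at $b_j+2|B_j|$ if $B_j$ is used, and at $b_j$ otherwise. By Lemma \ref{lem:sign}, step (4) negates exactly the covers which use $B_2$.

Particles cannot pass one another. A term therefore survives step (5) only if the particle of each unused set $B_j$ moves exactly $2|B_j|$ times and no other particle moves. These moves take place in different blocks, so they may be interleaved freely. The unused sets are one set of size $3q+1$ and $m-2-q$ triples. Hence every cover is counted
\[
K=\frac{p!}{(6q+2)!\,(6!)^{m-2-q}}
\]
times. (If $m-2<q$ there are no covers, and we take $K=1$.) Thus $W(1)=\pm K\,h(y)$.

Proposition \ref{prop:program} now gives $w$ and $d$ with $[x^d]\Pi_w=\pm K\,h(y)$. If $\sum d_i$ is not the number of edges of $\Gamma_w$, then $h(y)=0$ and we return $\alpha=\beta=(2)$. Otherwise we return the compositions of Proposition \ref{prop:graph}. Their size is $\ell^4(\ell+1)/2$, which is polynomial in the size of $y$. This proves the second statement, and the two hardness statements follow.

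The last step is the argument of \cite{IPP}. If $|c_{\alpha\beta}|$ is in $\SP$, then nonvanishing is in $\mathsf{NP}$, so $\CP\subseteq\mathsf{coNP}$. The answers to $\SP$ queries can be guessed and then verified with a $\CP$ oracle. Toda's theorem \cite{Tod} therefore gives
\[
\mathsf{PH}\subseteq\mathsf P^{\SP}\subseteq\mathsf{NP}^{\CP}\subseteq\mathsf{NP}^{\mathsf{coNP}}=\Sigma_2^p .\qedhere
\]
\end{proof}

The entries supplied by Proposition \ref{prop:graph} satisfy $\rs_\alpha=F_\gamma=\omega(\qs_{\rev\alpha})$ and $F_\gamma(x_1,\dots,x_\ell)=x^\gamma$. The same lower bounds therefore hold for the matrix of $\omega$ in the quasisymmetric Schur basis, for the expansion of a fundamental quasisymmetric function in that basis, and for the expansion of a monomial in Demazure atoms.

\end{document}
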